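\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[A short proof of the lower bound on the energy-momentum relation]{A short proof of Polzer's lower bound on the energy-momentum relation of the polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polzer bounded the growth of the ground state energy of a polaron in the total momentum from below, using only the spectral gap and the vacuum overlap at a smaller momentum. We prove this bound by comparing two Neumann series term by term and diagonalizing a $2\times 2$ matrix. The proof works in every dimension, and needs the form factor and the dispersion relation only to be monotone in $|k|$.
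\end{abstract}

\maketitle

\section{Introduction and main result}

A polaron is a quantum particle coupled linearly to a Bose field. In dimension $d\geq 1$ and at total momentum $P\in\R^d$, its Hamiltonian is
\begin{equation*}
	H(P) = H_0(P) + \phi(v), \qquad H_0(P) \coloneqq \tfrac12 |P-P_f|^2 + \mathrm d\Gamma(\omega),
\end{equation*}
on the Fock space $\mathcal F = \bigoplus_{n\geq 0} L^2_{\mathrm{sym}}(\R^{dn})$. Here $P_f = \mathrm d\Gamma(k)$ is the momentum of the field, $\omega$ its dispersion relation, and $\phi(v) = a(v)+a^*(v)$ the interaction with form factor $v$. The energy-momentum relation is the function
\begin{equation*}
	E(P) \coloneqq \inf\sigma(H(P)).
\end{equation*}
In the Fr\"ohlich model ($d=3$, $\omega=1$, $v\propto |k|^{-1}$), Lampart, Mitrouskas and My\'sliwy \cite{LMM} proved that $P=0$ is the only minimizer of $E$, and Polzer \cite{Po23} that $E$ is non-decreasing and concave in $|P|^2$. Desio and Seiringer \cite{DS} extended the latter result to a class of models that includes the Nelson model. Recently, Schmidt \cite{Sch} showed that in the Fr\"ohlich model $E$ is constant for large $|P|$. This note concerns the quantitative form of monotonicity found by Polzer in \cite[Theorem 1]{Po26}. We prove it under the following hypothesis.

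\begin{assumption}\label{ass}
The form factor $v$ is measurable. On $\R^d\setminus\{0\}$, both $|v|$ and $\omega$ are strictly positive functions of $|k|$, the first non-increasing and the second non-decreasing, and
\begin{equation}\label{eq:int}
	\int_{\R^d} \frac{|v(k)|^2}{1+|k|^2}\Big(1+\frac{1}{\omega(k)}\Big)\,\mathrm dk<\infty .
\end{equation}
\end{assumption}

Besides \eqref{eq:int}, it is assumed in \cite{Po26} that, as functions of $|k|^2$, $|v|^2$ is completely monotone, non-zero and vanishes at infinity, and $\omega$ is a strictly positive Bernstein function. A non-zero completely monotone function is strictly positive and non-increasing, and a Bernstein function is non-decreasing. So every model of \cite{Po26} satisfies Assumption \ref{ass}.

As in \cite{DS,Po26}, $H(P)$ is defined as a form sum. This rests on the Lieb--Yamazaki bound \cite{LY}: under \eqref{eq:int}, for all $P\in\R^d$ and $\varepsilon>0$ there is a $b<\infty$ with
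\begin{equation}\label{eq:LY}
	\pm\phi(v)\leq \varepsilon H_0(P)+b
\end{equation}
as quadratic forms; see \cite[Assumption 1 and the appendix]{DS}, with $v$ split at $|k|=1$.

Let $\Omega$ be the vacuum and $\Pi(P)$ the orthogonal projection onto $\ker(H(P)-E(P))$. The vacuum overlap and the spectral gap are
\begin{equation*}
	\rho(P)\coloneqq\|\Pi(P)\Omega\|^2,\qquad \Delta(P)\coloneqq\inf\{x>0:\,E(P)+x\in\sigma(H(P))\}.
\end{equation*}

\begin{thrm}\label{thm}
Let Assumption \ref{ass} hold and let $|P|\geq|P_0|$. With $\rho=\rho(P_0)$, $\Delta=\Delta(P_0)$ and $\delta=\frac12(|P|^2-|P_0|^2)$,
\begin{equation*}
	E(P)-E(P_0)\geq\lambda\coloneqq\tfrac12(\Delta+\delta)-\sqrt{\tfrac14(\Delta+\delta)^2-\Delta\rho\delta}.
\end{equation*}
\end{thrm}

We keep from \cite{Po26} the idea of comparing $H(P)$ with $H(P_0)+\delta\langle\Omega,\,\cdot\,\rangle\Omega$. In that paper, the Dyson expansion of the semigroup from \cite{DS} is rewritten as a point process and then as a mixture of Gaussian path measures. The comparison is made through the renewal transform of Hinrichs and Polzer, which is computed both for the spectral measures of $H(P)$ and under rank-one perturbations. None of these steps is needed here. The two operators have the same interaction and the same vacuum energy $\frac12|P|^2$. Hence the Neumann series of their resolvents consist of the same positive integrals, except that $P$ is replaced by $P_0$ in the energy denominators that contain a boson. This replacement can only increase each integral (Lemma \ref{lem:J}).

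Expanding into such integrals is standard perturbation theory. They also appear in \cite{DS}, where their Laplace representation is used to prove complete monotonicity in $|P|^2$. The use of positivity in the momentum representation goes back to Fr\"ohlich \cite{Fr}; see also \cite{Mi} and, for resolvents, \cite{La}. Lemma \ref{lem:J} ends with the usual derivation of Anderson's inequality \cite{An} from Pr\'ekopa's theorem \cite{Pr}. That theorem and \eqref{eq:LY} are the only results we quote. The other theorems of \cite{Po26}, which concern the path measure, are not treated here.

\section{The resolvent under rank-one perturbations}

Fix $P,P_0$ with $|P|\geq|P_0|$ and set $g\coloneqq|v|$. The second quantization of multiplication by $-\bar v/g$ is a unitary that fixes $\Omega$, commutes with every $H_0(p)$ and turns $v$ into $-g$. We may therefore assume that $H(p)=H_0(p)-\Phi$, where
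\begin{equation}\label{eq:Phi}
\begin{split}
	(\Phi\psi)_n(k_1,\dots,k_n)={}&\frac1{\sqrt n}\sum_{i=1}^n g(k_i)\,\psi_{n-1}(k_1,\dots,k_{i-1},k_{i+1},\dots,k_n)\\
	&+\sqrt{n+1}\int_{\R^d} g(k_{n+1})\,\psi_{n+1}(k_1,\dots,k_{n+1})\,\mathrm dk_{n+1}
\end{split}
\end{equation}
and the first term is absent for $n=0$. For $p\in\{P,P_0\}$, let
\begin{equation*}
	A(p)\coloneqq H(p)+\tfrac12\big(|P|^2-|p|^2\big)\langle\Omega,\,\cdot\,\rangle\Omega,
\end{equation*}
so that $A(P)=H(P)$ and $A(P_0)=H(P_0)+\delta\langle\Omega,\,\cdot\,\rangle\Omega$. By \eqref{eq:LY}, we can fix $c>0$ with $\pm\Phi\leq\frac12(H_0(p)+c)$ for both values of $p$. In particular, $E(p)+c>0$. For finite sets $I$ of indices, define the energy denominators
\begin{equation*}
	D_\emptyset(p,k)\coloneqq c+\tfrac12|P|^2,\qquad
	D_I(p,k)\coloneqq c+\tfrac12\Big|p-\sum_{i\in I}k_i\Big|^2+\sum_{i\in I}\omega(k_i)\quad\text{for }I\neq\emptyset .
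\end{equation*}
Note that $D_\emptyset$ does not depend on $p$.

Let $G_p$ multiply the $n$-boson component by $1/D_{\{1,\dots,n\}}(p,k)$. Then $A(p)+c=G_p^{-1}-\Phi$ and $G_p^{-1}\geq H_0(p)+c$. Thus the form $G_p^{1/2}\Phi G_p^{1/2}$ defines an operator $K_p$ with $\|K_p\|\leq\frac12$, and
\begin{equation}\label{eq:Neumann}
	R_p\coloneqq(A(p)+c)^{-1}=G_p^{1/2}(1-K_p)^{-1}G_p^{1/2}=\sum_{j=0}^\infty G_p(\Phi G_p)^j .
\end{equation}
The $j$-th term stands for $G_p^{1/2}K_p^jG_p^{1/2}$, and the series converges in norm.

Inequalities between vectors of $\mathcal F$ are meant almost everywhere in each component. On vectors $\psi\geq0$, the terms of \eqref{eq:Neumann} may be evaluated pointwise by \eqref{eq:Phi}, even if $g\notin L^2$. Indeed, \eqref{eq:Phi} gives the form $\Phi$ on vectors with finitely many non-zero components, each bounded and compactly supported in $(\R^d\setminus\{0\})^n$. Every non-negative vector in the form domain of $H_0(p)$ is an increasing limit of such vectors in the form norm, so monotone convergence applies. In particular, all terms of \eqref{eq:Neumann} preserve positivity.

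\section{Monotonicity of the vacuum moments}

We use Pr\'ekopa's theorem \cite[Theorem 6]{Pr} in the following form: if $F(p,k)\geq0$ is jointly log-concave and integrable in $k$ for every $p$, then $p\mapsto\int F(p,k)\,\mathrm dk$ is log-concave.

\begin{lemma}\label{lem:J}
For $m,\ell\geq0$ and $I_1,\dots,I_\ell\subseteq\{1,\dots,m\}$, the integral
\begin{equation*}
	J(p)\coloneqq\int_{\R^{dm}}\prod_{i=1}^m g(k_i)^2\prod_{j=1}^\ell\frac1{D_{I_j}(p,k)}\,\mathrm dk\in[0,\infty]
\end{equation*}
satisfies $J(P)\leq J(P_0)$.
\end{lemma}

\begin{proof}
The factors with $I_j=\emptyset$ are constants independent of $p$, so we may assume that there are none. Insert $1/D_{I_j}=\int_0^\infty e^{-t_jD_{I_j}}\,\mathrm dt_j$. By Tonelli's theorem, it suffices to prove the inequality, for fixed $t_1,\dots,t_\ell>0$, for
\begin{equation}\label{eq:fixedt}
	\int_{\R^{dm}}e^{-q(p,k)}\prod_{i=1}^m h_i(k_i)\,\mathrm dk,
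\end{equation}
where
\begin{equation*}
	q(p,k)\coloneqq\frac12\sum_{j=1}^\ell t_j\Big|p-\sum_{i\in I_j}k_i\Big|^2,\qquad
	h_i\coloneqq g^2\exp\Big(-\omega\sum_{j:\,i\in I_j}t_j\Big).
\end{equation*}
Each $h_i$ is radial and non-increasing. So in $h_i=\int_0^\infty\1_{\{h_i>s\}}\,\mathrm ds$, the level sets are, up to null sets, centered balls of possibly infinite radius. By Tonelli's theorem and monotone convergence, it remains to consider
\begin{equation*}
	f(p)\coloneqq\int_{B_1\times\dots\times B_m}e^{-q(p,k)}\,\mathrm dk,\qquad p\in\R^d,
\end{equation*}
for bounded centered balls $B_i$. Since $q$ and $B_1\times\dots\times B_m$ are convex, $f$ is log-concave by Pr\'ekopa's theorem. Applying one orthogonal map to $p$ and to all $k_i$ shows that $f(p)$ depends only on $|p|$. We may thus assume that $P_0=\theta P+(1-\theta)(-P)$ with $\theta\in[0,1]$, and then $f(P_0)\geq f(P)^\theta f(-P)^{1-\theta}=f(P)$.
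\end{proof}

Under the hypotheses of \cite{Po26}, even Pr\'ekopa's theorem can be avoided by a Gaussian computation as in \cite{DS,Po26}. By Bernstein's theorem, each $h_i$ is then a mixture of Gaussians $e^{-u|k|^2}$ with $u>0$. For Gaussian $h_i$, completing the square shows that \eqref{eq:fixedt} equals $Ce^{-a|p|^2}$ with $C,a\geq0$.

\begin{prop}\label{prop:moments}
For every $N\geq1$, we have $\langle\Omega,R_P^N\Omega\rangle\leq\langle\Omega,R_{P_0}^N\Omega\rangle$.
\end{prop}

\begin{proof}
By \eqref{eq:Neumann}, $R_p^N$ is a sum of words in the letters $G_p$ and $\Phi$, and the same words occur for both values of $p$. For any word $W$, the $n$-boson component of $W\Omega$ is a finite linear combination, with non-negative coefficients, of functions
\begin{equation}\label{eq:shape}
	g(k_1)\cdots g(k_n)\int\prod_{i=n+1}^m g(k_i)^2\prod_{j=1}^\ell\frac1{D_{I_j}(p,k)}\,\mathrm dk_{n+1}\cdots\mathrm dk_m
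\end{equation}
with $m\geq n$ and $I_j\subseteq\{1,\dots,m\}$, where the coefficients, $m$, $\ell$ and the sets $I_j$ do not depend on $p$. This follows by induction on the length of $W$, starting from $\Omega$, for which $n=m=\ell=0$. The letter $G_p$ adds one denominator. The first term of \eqref{eq:Phi} adds a new variable together with one factor $g$. The second term multiplies by a second factor $g$ in one variable and integrates that variable out. Up to relabeling the variables, each operation preserves the form \eqref{eq:shape}.

For $n=0$, the expression \eqref{eq:shape} is $J(p)$. So Lemma \ref{lem:J} gives the inequality for each word, and we sum over the words.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\begin{proof}[Proof of Theorem \ref{thm}]
Write $\Pi=\Pi(P_0)$ and $\mathcal N=\{\psi\in\operatorname{ran}\Pi:\,\psi\perp\Omega\}$. On the closed subspace $\mathcal N$, the operator $A(P_0)$ acts as the scalar $E(P_0)$. Hence $\mathcal N^\perp$, which contains $\Omega$, reduces $A(P_0)$. We claim that
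\begin{equation}\label{eq:claim}
	A(P_0)\geq E(P_0)+\lambda\quad\text{on }\mathcal N^\perp .
\end{equation}
If $\rho=0$, then $\lambda=0$ and this is clear. Otherwise, $\operatorname{ran}\Pi=\mathcal N\oplus\C\varphi$ with the unit vector $\varphi=\rho^{-1/2}\Pi\Omega$. Since $H(P_0)-E(P_0)\geq\Delta(1-\Pi)$, we have, as forms on $\mathcal N^\perp$,
\begin{equation*}
	A(P_0)-E(P_0)\geq M\coloneqq\Delta\big(1-\langle\varphi,\,\cdot\,\rangle\varphi\big)+\delta\langle\Omega,\,\cdot\,\rangle\Omega .
\end{equation*}
Write $\Omega=\sqrt\rho\,\varphi+\sqrt{1-\rho}\,\chi$ with a unit vector $\chi\perp\varphi$. On $\operatorname{span}\{\varphi,\chi\}$, the operator $M$ is the matrix
\begin{equation*}
	\begin{pmatrix}\delta\rho&\delta\sqrt{\rho(1-\rho)}\\ \delta\sqrt{\rho(1-\rho)}&\Delta+\delta(1-\rho)\end{pmatrix}.
\end{equation*}
It has trace $\Delta+\delta$ and determinant $\Delta\rho\delta$, so its smaller eigenvalue is $\lambda$. On $\{\varphi,\chi\}^\perp$ we have $M=\Delta$, and $0\leq\lambda\leq\min\{\Delta,\delta\}$ because $0\leq\rho\leq1$. This proves \eqref{eq:claim}.

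By Proposition \ref{prop:moments} and \eqref{eq:claim},
\begin{equation*}
	\langle\Omega,R_P^N\Omega\rangle\leq\langle\Omega,R_{P_0}^N\Omega\rangle\leq(E(P_0)+\lambda+c)^{-N}\qquad\text{for all }N\geq1.
\end{equation*}
Lemma \ref{lem:PF} below now gives $(E(P)+c)^{-1}=\|R_P\|\leq(E(P_0)+\lambda+c)^{-1}$, which is the assertion.
\end{proof}

\appendix
\section{Positivity of the resolvent}

The following Perron--Frobenius type argument is standard; compare \cite{KLVW} for semigroups.

\begin{lemma}\label{lem:PF}
If $r>0$ and $\langle\Omega,R_P^N\Omega\rangle\leq r^N$ for all $N\geq1$, then $\|R_P\|\leq r$.
\end{lemma}

\begin{proof}
Let $\eta\coloneqq R_P\Omega$. Since $g>0$, the term $j=n$ of \eqref{eq:Neumann} shows that $\eta_n>0$ almost everywhere, for every $n$. Hence the vectors $\psi$ that satisfy $|\psi|\leq C\eta$ for some constant $C$ are dense in $\mathcal F$. As $R_P$ preserves positivity, any such $\psi$ obeys
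\begin{equation*}
	\langle\psi,R_P^N\psi\rangle\leq C^2\langle\eta,R_P^N\eta\rangle=C^2\langle\Omega,R_P^{N+2}\Omega\rangle\leq C^2r^{N+2}.
\end{equation*}
The spectrum of $R_P$ lies in $[0,\infty)$, so letting $N\to\infty$ shows that $\1_{(r,\infty)}(R_P)\psi=0$. By density, $\1_{(r,\infty)}(R_P)=0$.
\end{proof}

\end{document}
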